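\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\R{{\mathbf R}}
\newcommand\Z{{\mathbf Z}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\ep{\varepsilon}
\newcommand\CL{{\mathcal L}}
\newcommand\CM{{\mathcal M}}
\newcommand\CE{{\mathcal E}}
\newcommand\Id{{\operatorname{Id}}}
\newcommand\Ht{{\operatorname{Ht}}}
\newcommand\covol{{\operatorname{covol}}}
\newcommand\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{On the Burer--Monteiro method under discrete noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

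\begin{abstract}
The Burer--Monteiro factorization of a smooth semidefinite program with $m$ constraints is known to have no spurious local minima at rank about $\sqrt{2m}$, provided that the cost is perturbed by continuous noise. We prove that rank $(1+o(1))\sqrt{2m}$ still suffices for a broad class of discrete perturbations, such as adding random signs or flipping a few edges of a graph, and that the constant is best possible. The main step is a bound for eigenvalue multiplicities which holds uniformly over an $m$-parameter family of shifts of one random matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Low-rank factorization of semidefinite programs}
Let $C,A_1,\dots,A_m$ be real symmetric $n\times n$ matrices, with the $A_i$ linearly independent, and let $0\ne b\in\R^m$. Consider the program
\begin{equation}\label{eqn:SDP}
\min\big\{\langle C,X\rangle:\ X\succeq0,\ \langle A_i,X\rangle=b_i,\ 1\le i\le m\big\}.
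\end{equation}
The basic example is the Max-Cut relaxation, where $m=n$ and the constraints are $X_{ii}=1$. By results of Barvinok \cite{Bar} and Pataki \cite{Pat}, if the minimum is attained, then it is attained at a matrix whose rank $r$ satisfies $\binom{r+1}2\le m$. Burer and Monteiro \cite{BM1,BM2} proposed to solve instead the smaller, non-convex problem
\begin{equation}\label{eqn:BM}
\min_{Y\in\CM_p}\langle C,YY^T\rangle,\qquad \CM_p:=\{Y\in\R^{n\times p}:\ \langle A_i,YY^T\rangle=b_i,\ 1\le i\le m\}.
\end{equation}

Let $\CL$ be the span of the $A_i$. A point $Y\in\CM_p$ is \emph{second-order critical} if there is $B\in\CL$ such that $S=C-B$ satisfies
\begin{equation}\label{eqn:critical}
SY=0,\qquad \langle S,ZZ^T\rangle\ge0\ \text{ whenever }\langle A_iY,Z\rangle=0\text{ for all }i.
\end{equation}
If $A_1Y,\dots,A_mY$ are linearly independent at each $Y\in\CM_p$, then every local minimum is second-order critical. We call \eqref{eqn:BM} \emph{benign} if $YY^T$ solves \eqref{eqn:SDP} for every second-order critical $Y$. Boumal, Voroninski and Bandeira proved the following.

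\begin{theorem}\cite{BVB}\label{theorem:BVB}
Assume that the $A_iY$ are linearly independent at each $Y\in\CM_p$, and that $\binom{p+1}2>m$. Then \eqref{eqn:BM} is benign for Lebesgue almost every $C$.
\end{theorem}

Waldspurger and Waters \cite{WW} showed that the condition on $p$ is essentially optimal. The exceptional set cannot be dispensed with either, by a result of O'Carroll, Srinivas and Vijayaraghavan.

\begin{theorem}\cite{OSV}\label{theorem:OSV}
For the Max-Cut constraints and any $2\le p\le n/2$, there is a cost for which \eqref{eqn:BM} has a local minimum that is not global.
\end{theorem}

One is thus led to smoothed analysis, where a fixed cost is randomly perturbed. Following \cite{BBJN,PJB}, Cifuentes and Moitra \cite{CM} proved that for noise uniform in a ball and $\binom{p+1}2>(1+\eta)m$, points which are critical up to polynomially small errors are nearly optimal.

These results need noise with a density, or a discretization fine enough to imitate one. The costs that come from combinatorial problems have integer entries, often only $0$ and $1$, so they form a null set about which Theorem \ref{theorem:BVB} says nothing. There are recent results on the rank of the optimum for graphs \cite{BN} and for invariant random costs \cite{EH}, and on the landscape for costs of small rank-width \cite{Wu}. As far as we know, the following question has remained open.

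\begin{question}\label{question:main}
Add independent signs to the entries of an arbitrary cost of polynomial size, or flip each pair of an arbitrary graph independently with a small probability. Is \eqref{eqn:BM} benign with high probability when $p=(1+o(1))\sqrt{2m}$?
\end{question}

\subsection{Small eigenvalues of perturbed matrices}
Write $s_k(H)$ for the $k$-th \emph{smallest} singular value of a symmetric matrix $H$. If \eqref{eqn:BM} is not benign, then $s_p(C-B)=0$ for some $B\in\CL$. An $\ep$-net for $B$ has about $\ep^{-m}$ elements. Hence we would like the event $s_p(C-B)\le\ep$ to have probability about $\ep^{p^2/2}$ for each fixed $B$.

The closest estimates that we know are due to Nguyen \cite{Ng}. For subgaussian Wigner matrices shifted by a scalar, he obtained this exponent up to an additive error $\exp(-n^c)$. That error does not survive a union bound over $n$ parameters. For general shifts he proved the following.

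\begin{theorem}\cite{Ng}\label{theorem:Ng}
Let $W$ be a Wigner matrix with bounded iid entries of variance one. There are $c_1,c_2,k_0>0$ such that for every deterministic symmetric $M$ and every $k>k_0$,
$$\P\big(s_k(M+W)\le c_1k/\sqrt n\big)\le n^ke^{-c_2k^2}.$$
\end{theorem}

Combined with a net, this handles $p$ of order $\sqrt{m\log n}+\log n$. However, the bound does not improve as the interval shrinks. There is a real difficulty here: Tao and Vu \cite{TVsmooth} and Jain, Sah and Sawhney \cite{JSS} showed that under discrete noise a shift of large norm can make small singular values much more likely than under Gaussian noise.

\subsection{Our result}
Let $0<q\le1$. A real random variable $\xi$ is \emph{$q$-spread} if
\begin{equation}\label{eqn:spread}
|\E e^{2\pi iy\xi}|\le\exp(-q\|y\|_{\R/\Z}^2)\quad\text{for all }y\in\R,
\end{equation}
where $\|y\|_{\R/\Z}$ is the distance to $\Z$. This holds if $\xi$ takes two values at distance one, each with probability at least $q$, because the left side is then at most $1-2q+2q|\cos\pi y|$. So every non-constant discrete law is covered after rescaling.

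A random symmetric matrix is \emph{$q$-noisy} if its entries on and above the diagonal are independent, and those above the diagonal are $q$-spread. Adding a deterministic symmetric matrix preserves this property.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The constraints are \emph{$R$-regular} if
$$\|B\|\,\|Y\|_F\le R\|BY\|_F\quad\text{for all }B\in\CL,\ Y\in\CM_p.$$
This quantifies the independence assumption of Theorem \ref{theorem:BVB}. The Max-Cut constraints are $\sqrt n$-regular.

\begin{theorem}[Main theorem, exact critical points]\label{theorem:main}
There is an absolute constant $K_1$ with the following property. Let $R\ge n\ge2$, let the constraints be $R$-regular, and let $C$ be $q$-noisy. Assume that
$$\delta:=\Big(\frac{K_1(\sqrt m+q^{-1})\log^{16}R}{qn}\Big)^{1/5}\le1\qquad\text{and}\qquad\binom p2\ge(1+\delta)m.$$
Then \eqref{eqn:BM} is benign with probability at least $1-R^{-m}-\P(\|C\|>R)$.
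\end{theorem}

For fixed $q$ and $R=n^{O(1)}$, we have $\delta=o(1)$ whenever $m=o(n^2/\log^{32}n)$. Thus Question \ref{question:main} has a positive answer in this range. For Max-Cut we obtain the following.

\begin{corollary}\label{cor:maxcut}
Fix $\gamma\ge1$ and $0<\eta<1/2$, and let $n$ be large. For the Max-Cut constraints, \eqref{eqn:BM} is benign with probability at least $1-n^{-n}$ in each of the following cases.
\begin{itemize}
\item \textup{(Random signs)} $C$ is obtained from a fixed symmetric matrix of norm at most $n^\gamma$ by adding independent uniform signs off the diagonal, symmetrically, and
$$p\ge\sqrt{2n}+n^{2/5}\log^4n.$$
\item \textup{(Random flips)} $C$ is the adjacency matrix of a fixed graph after each pair has been flipped independently with probability $q\in[n^{-1/2+\eta},1/2]$, and
$$p\ge(1+n^{-\eta/6})\sqrt{2n}.$$
\end{itemize}
\end{corollary}

The leading term for random signs is optimal. This is shown by a quantitative version of the construction in \cite{WW}.

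\begin{theorem}\label{theorem:lower}
Let $2\le p\le\sqrt{2n}-3/2$, and consider the Max-Cut constraints. There is a symmetric $M$ with $\|M\|=O(n^{7/2})$ such that, for every symmetric $W$ with entries in $[-1,1]$, problem \eqref{eqn:BM} with cost $M+W$ has a local minimum that is not global.
\end{theorem}

As in the continuous setting of \cite{CM}, a constant factor of slack in the rank allows errors of inverse polynomial size.

\begin{theorem}[Main theorem, approximate critical points]\label{theorem:approx}
Fix $\gamma\ge1$ and $0<\eta\le1$. There is $\beta=O(\gamma^3\eta^{-3})$ such that the following holds for large $n$. Let $C$ be $q$-noisy, let $\sqrt m+q^{-1}\le qn^{1-\eta}$, and let $\binom p2\ge(1+\eta)m$. Then with probability at least $1-n^{-m}-\P(\|C\|>n^\gamma)$, the conditions
$$\|SY\|\le n^{-\beta}\zeta,\qquad \langle S,ZZ^T\rangle\ge-\ep\|Z\|_F^2\ \text{ whenever }\|ZY^T\|_F\le\zeta\|Z\|_F$$
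imply $S\succeq-\ep\,\Id$, simultaneously for all $Y\in\R^{n\times p}$, all $\zeta,\ep\ge0$, and all $S=C-B$ with $B\in\CL$, $\|B\|\le n^\gamma$.
\end{theorem}

For $Y\in\CM_p$ and any feasible $X$, the conclusion gives $\langle C,YY^T\rangle\le\langle C,X\rangle+\|SY\|_F\|Y\|_F+\ep\tr X$.

Both main theorems follow from an overcrowding estimate which allows large shifts and has no additive error.

\begin{theorem}[Overcrowding]\label{theorem:over}
There is an absolute constant $K_0$ with the following property. Let $H$ be a $q$-noisy $n\times n$ matrix. Let $R\ge n$, $2\le k\le n$, $0<\delta\le1$ and $K_0\le g\le\log n$, and assume that
\begin{equation}\label{eqn:parameters}
\Lambda\ge\frac{K_0\log^3R}{\delta g^2},\qquad qn\ge K_0\delta^{-2}e^{2g}(k+q^{-1})\Lambda^3\log^7n.
\end{equation}
\begin{enumerate}[\upshape(i)]
\item We have
$$\P\big(\|H\|\le R,\ s_k(H)\le e^{-\Lambda}\big)\le\exp\Big(-(1-\delta)\binom k2\Lambda\Big).$$
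\item If $\CL$ is an $m$-dimensional space of symmetric matrices and $\binom k2\ge(1+\delta)m$, then
$$\P\Big(\|H\|\le R,\ \min_{B\in\CL,\,\|B\|\le R}s_k(H-B)\le e^{-\Lambda}\Big)\le R^{-k^2}.$$
\end{enumerate}
\end{theorem}

Our method does not reach the exact condition $\binom{p+1}2>m$ of Theorem \ref{theorem:BVB}, nor the range where $m$ is proportional to $n^2$.

In Section \ref{section:ideas} we deduce the main theorems from Theorem \ref{theorem:over} and reduce the latter to three statements. These are proved in Sections \ref{section:inverse}, \ref{section:structured} and \ref{section:compressible}. Section \ref{section:lower} contains the lower bound.

\section{Proof of the main theorems: the ideas}\label{section:ideas}

\subsection{From multiplicities to critical points}
The deductions in this subsection follow \cite{BM2,BVB,CM}.

\begin{proof}(of Theorem \ref{theorem:main})
Let $k$ be the least integer with $\binom k2\ge(1+\delta)m$, so that $2\le k\le\min(p,4\sqrt m)$. If $K_1$ is large, Theorem \ref{theorem:over}(ii) applies with $R^2$ in place of $R$, $g=K_0$ and $\Lambda=8\delta^{-1}\log^3R$. So with the stated probability, $\|C\|\le R$ and $C-B$ has corank less than $k$ for all $B\in\CL$ of norm at most $R^2$.

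Let $Y$ and $S=C-B$ satisfy \eqref{eqn:critical}. As $BY=CY$, regularity gives $\|B\|\le R^2$. Hence $Y$ has rank less than $p$, and $Yz=0$ for some unit vector $z$. Taking $Z=uz^T$ in \eqref{eqn:critical} gives $u^TSu\ge0$ for all $u$. Therefore $\langle C,X-YY^T\rangle=\langle S,X\rangle\ge0$ for every feasible $X$.
\end{proof}

\begin{proof}(of Corollary \ref{cor:maxcut})
In the first case apply Theorem \ref{theorem:main} to $C/2$ with $q=1/2$ and $R=n^\gamma$, so that $\delta=O(n^{-1/10}\log^{16/5}n)$. In the second take $R=n$, so that $\delta\le n^{-\eta/5+o(1)}$. In both cases $p\ge1+(1+\delta)\sqrt{2n}$, which suffices.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:approx})
Take $\delta=\eta$, $k$ as above, $R=n^\gamma$, $g=\frac\eta4\log n$, and $\Lambda=\beta\log n$ with $\beta=16K_0\gamma^3\eta^{-3}$. Then \eqref{eqn:parameters} holds for large $n$. With the stated probability, $s_k(S)>n^{-\beta}$ for all $S$ under consideration. If $|Yz|>\zeta$ for every unit $z$, then $|Sv|\le n^{-\beta}|v|$ on the $p$-dimensional range of $Y$, a contradiction. So $|Yz|\le\zeta$ for some unit $z$, and we again take $Z=uz^T$.
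\end{proof}

\begin{proof}(of part (ii) of Theorem \ref{theorem:over}, given part (i))
After enlarging $K_0$, we may use (i) with $(2R,\delta/8,\Lambda-1)$ in place of $(R,\delta,\Lambda)$. Note that $\delta\Lambda\ge K_0\log R$. The ball of radius $R$ in $\CL$ has an $e^{-\Lambda}$-net of size at most
$$(3Re^\Lambda)^m\le e^{(1+\delta/8)m\Lambda}\le e^{(1-3\delta/8)\binom k2\Lambda}.$$
On the event in (ii), some $B$ in the net has $\|H-B\|\le 2R$ and $s_k(H-B)\le e^{1-\Lambda}$. For a fixed $B$ this has probability at most $e^{-(1-\delta/4)\binom k2\Lambda}$. The total is at most $e^{-\delta\binom k2\Lambda/8}\le R^{-k^2}$.
\end{proof}

\subsection{Almost null matrices}
It remains to prove (i). We do so with $1-8\delta$ in place of $1-\delta$, which only affects $K_0$. Until the end of Section \ref{section:compressible} we assume the hypotheses of Theorem \ref{theorem:over} with $K_0$ large. In particular $n$ is large. Set
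$$\ell:=30\log n,\quad \sigma_1:=e^g\ell^3,\quad t:=\lceil\pi\sigma_1^2/q\rceil,\quad \nu:=5\ell k\Lambda,\quad N:=\lceil4t\nu\Lambda/\delta\rceil.$$
Then $N=O(e^{2g}k\Lambda^2\log^7n/(q\delta))$, so \eqref{eqn:parameters} implies
\begin{equation}\label{eqn:sizes}
\delta\Lambda\ge K_0\log R,\qquad 5\Lambda N\le\delta n,\qquad 100N\log n\le q\delta kn.
\end{equation}
Also $\max(\sigma_1,3k\Lambda)\le N\le n/4$.

Below, $U$ and $V$ are matrices with $j$ columns, $1\le j\le k$, whose rows $u_i,v_i\in\R^j$ are indexed by subsets of $[n]$. We write $V_I$ for the submatrix with rows in $I$. A \emph{contraction} is an invertible $j\times j$ matrix of norm at most one. Define
$$D(V):=\tfrac12\log\det(\Id+V^TV),\qquad \rho(V):=\int_{\R^j}\exp\Big(-\pi|\theta|^2-q\sum_i\|v_i\cdot\theta\|_{\R/\Z}^2\Big)d\theta.$$
Deleting rows decreases $D$ and increases $\rho$. If the $\xi_i$ are independent and $q$-spread, Fourier inversion gives, for every $y\in\R^j$,
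\begin{equation}\label{eqn:smallball}
\P\Big(\Big|\sum_i\xi_iv_i-y\Big|\le1\Big)\le e^\pi\,\E e^{-\pi|\sum_i\xi_iv_i-y|^2}\le e^\pi\rho(V).
\end{equation}

Call $U\in\R^{n\times j}$ \emph{almost null} if every row of $HU$ has norm at most one. We will show that for such matrices, $\rho$ is nearly as small as the volume permits.

\begin{theorem}\label{theorem:null}
Outside an event of probability $2e^{-q\delta kn/48}$, the following holds if $\|H\|\le R$. Every almost null $U\in\R^{n\times j}$, $1\le j\le k$, with all singular values in $[R^{-2}e^\Lambda,e^\Lambda]$ satisfies
\begin{equation}\label{eqn:rho}
\rho(U)\le e^{-(j-3\delta k)\Lambda}.
\end{equation}
\end{theorem}

We will use the following fact several times. It follows from Cramer's rule on choosing a minor of largest absolute value.

\begin{fact}\label{fact:minor}
An $r$-dimensional subspace of $\R^n$ is the column space of an $n\times r$ matrix with entries in $[-1,1]$, some $r$ rows of which form the identity. Equivalently, a matrix of rank $r$ has $r$ rows of which every row is a linear combination with coefficients in $[-1,1]$.
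\end{fact}

\begin{proof}(of part (i) of Theorem \ref{theorem:over})
As in \cite{Ng}, we begin by singling out $k$ columns. Let $\ep=e^{-\Lambda}$ and assume that $s_k(H)\le\ep$. Apply Fact \ref{fact:minor} to the span of $k$ eigenvectors with eigenvalues in $[-\ep,\ep]$. At the cost of a factor $n^k$ in probability, we may assume that the distinguished coordinates are the first $k$. We obtain vectors $(e_i,z_i)\in\R^k\times\R^{n-k}$, $1\le i\le k$, of norm at most $\sqrt n$, with $|H(e_i,z_i)|\le\ep\sqrt n$.

Let $H'$ be the principal submatrix on $T=[n]\setminus[k]$, and let $x_i\in\R^T$ be the corresponding part of column $i$. Thus
$$|x_i+H'z_i|\le\ep\sqrt n,\qquad |H_{li}+x_l\cdot z_i|\le\ep\sqrt n\qquad(i,l\le k).$$
Let $w_i$ be the minimizer of $|x_i+H'w|^2+\ep^2|w|^2$. It depends only on $H'$ and $x_i$. Comparison with $z_i$ gives $|w_i|\le\sqrt{2n}$ and $|x_i+H'w_i|\le\ep\sqrt{2n}$. By the symmetry of $H'$,
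$$|x_l\cdot(w_i-z_i)|=\big|(x_l+H'z_l)\cdot(w_i-z_i)-z_l\cdot H'(w_i-z_i)\big|\le5n\ep.$$
So all entries of $H(e_i,w_i)$ are at most $6n\ep$ in absolute value. Let $U^{(j)}$ have columns $(e_i,w_i)/(R^2\ep)$, $1\le i\le j$. It is almost null, and its singular values lie in $[R^{-2}e^\Lambda,e^\Lambda]$.

The matrices $U^{(j)}$ are defined for every $H$. Let $\CE_j$ be the event that $U^{(j)}$ satisfies \eqref{eqn:rho} and that row $j+1$ of $HU^{(j)}$ has norm at most one. Outside the exceptional event of Theorem \ref{theorem:null}, our assumptions together with $\|H\|\le R$ imply $\CE_1,\dots,\CE_{k-1}$.

Condition on the principal submatrix indexed by $T\cup[j]$. This determines $U^{(j)}$ and $\CE_1,\dots,\CE_{j-1}$. The non-zero rows of $U^{(j)}$ lie in $T\cup[j]$, and the entries $H_{j+1,l}$ with $l\in T\cup[j]$ remain independent and $q$-spread. By \eqref{eqn:smallball}, the conditional probability of $\CE_j$ is at most $e^{\pi-(j-3\delta k)\Lambda}$. Hence the probability in (i) is at most
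$$n^ke^{\pi k}e^{-(1-6\delta)\binom k2\Lambda}+2e^{-q\delta kn/48}\le e^{-(1-8\delta)\binom k2\Lambda},$$
where we used $\delta\Lambda\ge K_0\log n$ and $q\delta n\ge48k\Lambda$.
\end{proof}

\subsection{Arithmetic structure}
We measure the structure of $V\in\R^{I\times j}$ through a random walk with discrete Gaussian steps. For $\sigma>0$, let $x\in\Z^I$ have law proportional to $e^{-\pi|x|^2/\sigma^2}$, and put
$$\mu_{\sigma,V}(y):=\E e^{-\pi|y-V^Tx|^2},\qquad h_\sigma(V):=-\log\mu_{\sigma,V}(0).$$
Note that $\mu_{\sigma,V}$ is an even probability density on $\R^j$.

\begin{definition}\label{def:structured}
A matrix $V\in\R^{n\times j}$ with $\|V\|\le e^\Lambda$ is \emph{structured} if there are disjoint $I,J\subset[n]$ with $|I\cup J|\le N$, and an integer $0\le h\le3k\Lambda$, such that
$$\mu_{\ell,V_I}(v_i)\ge e^{-h}\ \text{ for all }i\notin I\cup J,\qquad\text{and}\qquad\rho(V_J/R^3)\le e^{-h-4\delta k-40}.$$
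\end{definition}

The first condition leaves about $e^h$ choices for each row of $V$. The second makes it much less likely than $e^{-h}$ that a row of $HV$ is small, even allowing for rounding errors magnified by $\|H\|$. A union bound therefore applies.

\begin{theorem}\label{theorem:structured}
The probability that $\|H\|\le R$ and some structured matrix is almost null is at most $e^{-\delta kn}$.
\end{theorem}

The heart of the proof is a deterministic inverse theorem. It says that an unusually large small ball probability produces a structured matrix after a suitable contraction.

\begin{theorem}\label{theorem:inverse}
Let $U\in\R^{n\times j}$ with $\|U\|\le e^\Lambda$, and assume that $UL$ is not structured for any contraction $L$. Then there is $J\subset[n]$ with $|J|\le N$ such that
$$\rho(U)\le\exp\big(-D(U_{J^c})+\delta k\Lambda\big).$$
\end{theorem}

Finally, we need to know that few directions can be concentrated on $N$ coordinates. Let $H_{E^c,E}$ be the submatrix with rows in $E^c$ and columns in $E$.

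\begin{theorem}\label{theorem:compressible}
With probability at least $1-e^{-q\delta kn/48}$, for every $E\subset[n]$ of size $N$, at most $\delta k$ of the $N$ singular values of $H_{E^c,E}$ are less than or equal to $n^{-4}$.
\end{theorem}

\begin{proof}(of Theorem \ref{theorem:null})
Exclude the exceptional events of Theorems \ref{theorem:structured} and \ref{theorem:compressible}. If $U$ is almost null, then so is $UL$ for every contraction $L$. Hence Theorem \ref{theorem:inverse} applies. Choose $E\supset J$ of size $N$. For all $\theta\in\R^j$,
$$|H_{E^c,E}U_E\theta|\le\sqrt n|\theta|+R|U_{E^c}\theta|.$$
On a subspace of codimension at most $\delta k$, the left side is at least $n^{-4}|U_E\theta|$. On this subspace
$$R^{-2}e^\Lambda|\theta|\le|U\theta|\le R^6\big(|\theta|^2+|U_{E^c}\theta|^2\big)^{1/2}.$$
By the min-max principle,
$$D(U_{J^c})\ge D(U_{E^c})\ge(j-\delta k)(\Lambda-8\log R)\ge(j-2\delta k)\Lambda.$$
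This gives \eqref{eqn:rho}.
\end{proof}

\section{Proof of Theorem \ref{theorem:inverse}}\label{section:inverse}

For a discrete subset $\Gamma$ of a Euclidean space, write $\vartheta_\sigma(\Gamma):=\sum_{z\in\Gamma}e^{-\pi|z|^2/\sigma^2}$. For a lattice $\Gamma$ of rank $r$ with dual $\Gamma^*$, Poisson summation gives
\begin{equation}\label{eqn:poisson}
\vartheta_\sigma(\Gamma)=\frac{\sigma^r}{\covol(\Gamma)}\vartheta_{1/\sigma}(\Gamma^*),\qquad\vartheta_\sigma(\Gamma+w)\le\vartheta_\sigma(\Gamma).
\end{equation}
The zero lattice has covolume one. We rely on two theorems of Regev and Stephens-Davidowitz.

\begin{theorem}\cite{RS1}\label{theorem:RS1}
For every lattice $\Gamma$ and all vectors $w,z$,
$$\vartheta_1(\Gamma+w)^2\vartheta_1(\Gamma+z)^2\le\vartheta_1(\Gamma)^2\vartheta_1(\Gamma+w+z)\vartheta_1(\Gamma+w-z).$$
\end{theorem}

\begin{theorem}[Reverse Minkowski theorem]\cite{RS2}\label{theorem:RS2}
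Let $\Gamma$ be a lattice of rank $r\ge1$, all of whose sublattices have covolume at least one. Then $\vartheta_{1/\tau}(\Gamma)\le3/2$ for $\tau\ge10(\log r+2)$.
\end{theorem}

We will use Theorem \ref{theorem:RS2} with $r\le n$ and $\tau=\ell$. Theorem \ref{theorem:RS1} enters through the following monotonicity property, which is also from \cite{RS1}. Its short deduction is recalled in Appendix \ref{appendix:monotone}. Put $f_{\sigma,V}:=\mu_{\sigma,V}/\mu_{\sigma,V}(0)$.

\begin{lemma}\label{lemma:monotone}
For every contraction $L$ and every $y\in\R^j$, we have $f_{\sigma,VL}(L^Ty)\ge f_{\sigma,V}(y)$.
\end{lemma}

\subsection{Selection of rows}
By Poisson summation, a coordinate of the discrete Gaussian has characteristic function
$$\varphi_\sigma(y)=\frac{\sum_{l\in\Z}e^{-\pi\sigma^2(y-l)^2}}{\sum_{l\in\Z}e^{-\pi\sigma^2l^2}}\ge e^{-\pi\sigma^2\|y\|_{\R/\Z}^2}.$$
For the inequality, take $|y|\le1/2$ and pair $l$ with $-l$. Thus $\mu_{\sigma,V}$ has the positive Fourier transform $e^{-\pi|\theta|^2}\prod_i\varphi_\sigma(v_i\cdot\theta)$. It follows that $f_{\sigma,V}\le1$ and
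\begin{equation}\label{eqn:fourier}
\int\exp\Big(-\pi|\theta|^2-\pi\sigma^2\sum_i\|v_i\cdot\theta\|^2_{\R/\Z}\Big)d\theta\le e^{-h_\sigma(V)}.
\end{equation}
For disjoint $I,I'$, with $x'$ the discrete Gaussian on $\Z^{I'}$, the definition gives
\begin{equation}\label{eqn:increment}
h_\sigma(V_{I\cup I'})-h_\sigma(V_I)=-\log\E f_{\sigma,V_I}(V_{I'}^Tx')\ge0.
\end{equation}
By Lemma \ref{lemma:monotone}, this increment does not increase when $V$ is replaced by $VL$. Bounding $\|y\|_{\R/\Z}$ by $|y|$ in \eqref{eqn:fourier}, we also get
\begin{equation}\label{eqn:hbound}
0\le h_\sigma(V)\le D(\sigma V)\le2k\Lambda\qquad\text{if }\sigma\le n,\ \|V\|\le e^\Lambda.
\end{equation}

We now find one small set of rows which governs $UL$ for all contractions $L$ at once. Greedy selections of this type appear in \cite{TVinverse,FJSS}, and the use of H\"older's inequality goes back to Hal\'asz \cite{Hal}.

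\begin{lemma}\label{lemma:selection}
Let $U\in\R^{n\times j}$ with $\|U\|\le e^\Lambda$. There are disjoint $I,J\subset[n]$ with $|I\cup J|\le N$ such that, for every contraction $L$,
\begin{enumerate}[\upshape(a)]
\item $\rho(U_JL)\le\exp(-h_{\sigma_1}(U_IL)+\delta k)$;
\item $\mu_{\ell,U_IL}(L^Tu_i)\ge\frac12\exp(-h_\ell(U_IL))$ for all $i\notin I\cup J$;
\item $D(U_I)\ge D(U_{J^c})-k\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:selection})
We build disjoint sets $J_1,\dots,J_t$ in turn. Start with $J_\alpha=\emptyset$. As long as adding some set of at most $\nu$ unused indices to $J_\alpha$ raises $h_{\sigma_1}(U_{J_\alpha})$ by more than $\delta k$, add that set. By \eqref{eqn:hbound} there are at most $2\Lambda/\delta$ steps. So $J:=\bigcup_\alpha J_\alpha$ has at most $N/2$ elements.

Next, let $I$ consist initially of the at most $k$ rows of $U_{J^c}$ given by Fact \ref{fact:minor}. Then $U_{J^c}^TU_{J^c}\preceq nk\,U_I^TU_I$, which gives (c), also for any larger $I$. As long as some $i\notin I\cup J$ has $f_{\ell,U_I}(u_i)<1/2$, add $i$ to $I$. A discrete Gaussian of parameter $\ell$ equals $\pm1$ with probability at least $1/\ell$. By \eqref{eqn:increment}, each step therefore raises $h_\ell(U_I)$ by at least $1/(2\ell)$. So at the end $|I|\le k+4\ell k\Lambda\le\nu\le N/2$. Property (b) holds for $L=\Id$ by construction, and for all $L$ by Lemma \ref{lemma:monotone}.

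The set $I$ was unused when $J_\alpha$ was completed, so adding it to $J_\alpha$ raises $h_{\sigma_1}$ by at most $\delta k$. This persists after contraction. Hence
$$h_{\sigma_1}(U_{J_\alpha}L)\ge h_{\sigma_1}(U_{J_\alpha\cup I}L)-\delta k\ge h_{\sigma_1}(U_IL)-\delta k.$$
Since $tq\ge\pi\sigma_1^2$, H\"older's inequality and \eqref{eqn:fourier} give $\rho(U_JL)\le\prod_\alpha\exp(-h_{\sigma_1}(U_{J_\alpha}L)/t)$. This proves (a).
\end{proof}

\subsection{Approximation by rational subspaces}
For a rational subspace $F\subset\R^I$, let $\Ht(F)\ge1$ be the covolume of $F\cap\Z^I$, and let $P_F$ be the orthogonal projection onto the complement $F^\perp$. For $V\in\R^{I\times j}$ and $a\in\R$, define
$$\Phi_a(V):=\min_F\big\{a\dim F+\log\Ht(F)+D(P_FV)\big\}.$$
The minimum is attained, since only finitely many $F$ have height below a given bound. For $K\ge1$ we have
\begin{equation}\label{eqn:scaling}
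\Phi_a(V/K)\le\Phi_a(V)\le\Phi_a(V/K)+j\log K.
\end{equation}
Let $Q_V(z):=z^T(\Id+VV^T)^{-1}z$, and let $\covol_V$ denote covolume with respect to $Q_V$. Jacobi's formula for the minors of an inverse gives
\begin{equation}\label{eqn:jacobi}
\log\covol_V(F\cap\Z^I)=\log\Ht(F)+D(P_FV)-D(V).
\end{equation}

\begin{lemma}\label{lemma:formula}
If $|I|\le n$ and $\sigma\ge\ell$, then
$$\Phi_{\log(\sigma/\ell^2)}(\sigma V)-1\le h_\sigma(V)\le\Phi_{\log\sigma}(\sigma V)+1.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:formula})
We have
$$e^{-h_\sigma(V)}=\vartheta_\sigma(\Z^I)^{-1}\sum_{x\in\Z^I}\exp\big(-\pi x^T(\Id+\sigma^2VV^T)x/\sigma^2\big).$$
Poisson summation in the numerator and the denominator gives
$$h_\sigma(V)=D(\sigma V)+\log\vartheta_{1/\sigma}(\Z^I)-\log\Sigma,\qquad\Sigma:=\sum_{z\in\Z^I}e^{-\pi\sigma^2Q_{\sigma V}(z)}.$$
The middle term lies in $[0,1]$. Restricting the sum to $F$ and using \eqref{eqn:poisson}, we get $\Sigma\ge\sigma^{-\dim F}/\covol_{\sigma V}(F\cap\Z^I)$. With \eqref{eqn:jacobi} this proves the upper bound.

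For the lower bound, let $\Gamma_0$ be $\Z^I$ with the form $(\sigma/\ell)^2Q_{\sigma V}$, so that $\Sigma=\vartheta_{1/\ell}(\Gamma_0)$. Let $\Gamma=F\cap\Z^I$ be a sublattice of least covolume among those of all ranks, and let $r$ be its rank. By minimality, all sublattices of the orthogonal projection $\Gamma_0/\Gamma$ have covolume at least one. The same holds for $\Gamma^*$, because its primitive sublattices are the lattices $(\Gamma/\Gamma')^*$, of covolume $\covol(\Gamma')/\covol(\Gamma)$. By \eqref{eqn:poisson} and two applications of Theorem \ref{theorem:RS2},
$$\Sigma\le\vartheta_{1/\ell}(\Gamma_0/\Gamma)\,\vartheta_{1/\ell}(\Gamma)\le\frac32\vartheta_\ell(\Gamma)\le\frac94\frac{\ell^r}{\covol(\Gamma)}=\frac94\frac{(\ell^2/\sigma)^r}{\covol_{\sigma V}(\Gamma)}.$$
Now use \eqref{eqn:jacobi} again.
\end{proof}

The minimizing subspaces are nested under contraction. The argument is the usual one for the canonical filtration of a lattice \cite{Stu,Gra}.

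\begin{lemma}\label{lemma:nested}
If $F$ attains $\Phi_a(V)$ and $L$ is a contraction, then $\Phi_a(VL)$ is attained by a subspace of $F$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:nested})
By \eqref{eqn:jacobi}, $F$ minimizes $\psi_V(F):=a\dim F+\log\covol_V(F\cap\Z^I)$. Let $F'$ minimize $\psi_{VL}$. Since $Q_{VL}\ge Q_V$, the natural isomorphism
$$F'/(F\cap F')\to(F+F')/F$$
does not increase lengths, when the two sides carry the quotient norms of $Q_{VL}$ and $Q_V$ respectively. It also maps the quotient lattice on the left into the one on the right. Comparing covolumes,
$$\psi_{VL}(F')-\psi_{VL}(F\cap F')\ge\psi_V(F+F')-\psi_V(F)\ge0.$$
So $F\cap F'$ also minimizes $\psi_{VL}$.
\end{proof}

\subsection{Passing through the scales}
Rounding errors are magnified by the norm of the shift, so we have to compare two distant scales. In \cite{TVsmooth} this is done by pigeonholing, which loses a constant factor in the exponent. Here we avoid that loss by showing that the dimension of the minimizing subspace decays geometrically.

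\begin{lemma}\label{lemma:scales}
Let $a,G\ge0$, $g>0$, $K\ge e$, and put $\kappa=\log(K\sqrt j)$. Assume that $V\in\R^{I\times j}$ satisfies
\begin{equation}\label{eqn:growth}
\Phi_a(VL/K)\le\Phi_{a-g}(VL)+G
\end{equation}
for every contraction $L$. Then
$$D(V)-\Phi_a(V)\le\Big\lfloor\frac{2(G+1)}g\Big\rfloor\log(1+\|V\|)+\frac{8j\kappa^3}{g^2}.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:scales})
Let $V_0=V$ and let $F_0$ attain $\Phi_a(V_0)$. Given $V_i$ and $F_i$, put
$$P_i:=P_{F_i},\qquad L_i:=(\Id+V_i^TP_iV_i)^{-1/2},\qquad V_{i+1}:=e^{-\kappa}V_iL_i.$$
By Lemma \ref{lemma:nested} we can choose $F_{i+1}\subset F_i$ attaining $\Phi_a(V_{i+1})$. Write $r_i=\dim F_i$ and $c_i=ar_i+\log\Ht(F_i)\ge0$.

We use two observations. First, $\|P_iV_iL_i\|\le1$, so
\begin{equation}\label{eqn:half}
D(P_iV_{i+1})\le D(P_iV_iL_i/\sqrt j)\le1/2.
\end{equation}
Second, let $\Pi$ be the orthogonal projection onto a $d$-dimensional subspace of $F_i$. Then $L_i(\Id+V_i^T(P_i+\Pi)V_i)L_i=\Id+L_iV_i^T\Pi V_iL_i$, and therefore
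\begin{equation}\label{eqn:split}
D((P_i+\Pi)V_i)-D(P_iV_i)=D(\Pi V_iL_i)\le D((P_i+\Pi)V_{i+1})+d\kappa.
\end{equation}
The inequality holds because $\Pi V_iL_i=e^\kappa\Pi V_{i+1}$ has rank at most $d$.

The minimality of $F_i$ and \eqref{eqn:split} with $\Pi=P_{i+1}-P_i$ give
$$c_i\le c_{i+1}+D(P_{i+1}V_i)-D(P_iV_i)\le\Phi_a(V_{i+1})+(r_i-r_{i+1})\kappa.$$
On the other hand, by \eqref{eqn:growth} and \eqref{eqn:half},
$$\Phi_a(V_{i+1})\le\Phi_{a-g}(V_iL_i/\sqrt j)+G\le c_i-gr_i+\tfrac12+G.$$
Together these yield
\begin{equation}\label{eqn:drop}
gr_i\le(r_i-r_{i+1})\kappa+G+\tfrac12.
\end{equation}
If $r_i>2(G+1)/g$, then \eqref{eqn:drop} gives $r_i\le2\kappa(r_i-r_{i+1})/g$. So there is a first index $i_*$ with $r_{i_*}\le2(G+1)/g$, and $\sum_{i<i_*}r_i\le2\kappa r_0/g$.

To bound $r_0$, use \eqref{eqn:scaling} and \eqref{eqn:growth} with $L=\Id$:
$$\Phi_a(V)-j\kappa\le\Phi_{a-g}(V)+G\le\Phi_a(V)-gr_0+G.$$
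If $i_*\ge1$, then $G<gr_0/2$, and so $r_0\le2j\kappa/g$. In all cases
\begin{equation}\label{eqn:sum}
\sum_{i<i_*}r_i\le4j\kappa^2/g^2.
\end{equation}

Finally, let $\Delta_i:=D(V_i)-\Phi_a(V_i)$. By \eqref{eqn:split} with $\Pi=\Id-P_i$,
$$\Delta_i=D((\Id-P_i)V_iL_i)-c_i\le D(V_{i+1})+r_i\kappa-c_i.$$
By \eqref{eqn:half}, $\Phi_a(V_{i+1})\le c_i+1/2$. For $i<i_*$ we have $r_i\ge1$, and hence $\Delta_i\le\Delta_{i+1}+2r_i\kappa$. The equality above also gives $\Delta_{i_*}\le r_{i_*}\log(1+\|V\|)$. Summing and using \eqref{eqn:sum} completes the proof.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:inverse})
Take $I,J$ from Lemma \ref{lemma:selection}. Let $L$ be a contraction and put $h=\lceil h_\ell(U_IL)\rceil+1\le3k\Lambda$. By (b), $UL$ satisfies the first condition of Definition \ref{def:structured}, so it violates the second. Combining this with (a) for the contraction $L/R^3$, we get
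$$h_{\sigma_1}(U_IL/R^3)\le h_\ell(U_IL)+5\delta k+42.$$
Let $V=\ell U_I$ and $a=\log(\sigma_1/\ell^2)=g+\log\ell$. By Lemma \ref{lemma:formula}, \eqref{eqn:scaling} and $\sigma_1\ge\ell$, condition \eqref{eqn:growth} holds with $K=R^3$ and $G=5\delta k+44$. Here $\kappa\le4\log R$, so Lemma \ref{lemma:scales} yields
$$D(V)-\Phi_a(V)\le2\Lambda\Big\lfloor\frac{10\delta k+90}g\Big\rfloor+\frac{512k\log^3R}{g^2}\le\frac{\delta k\Lambda}2.$$
In the last step we used \eqref{eqn:parameters} and $g\ge K_0$; the integer part vanishes if $\delta k<1$, and is at most $100\delta k/g$ otherwise. By (a), Lemma \ref{lemma:formula} and (c),
\begin{align*}
-\log\rho(U)&\ge h_{\sigma_1}(U_I)-\delta k\ge\Phi_a(V)-1-\delta k\\
&\ge D(U_{J^c})-k\log n-\tfrac12\delta k\Lambda-1-\delta k.
\end{align*}
By \eqref{eqn:sizes}, this is at least $D(U_{J^c})-\delta k\Lambda$.
\end{proof}

\section{Control of structured matrices: proof of Theorem \ref{theorem:structured}}\label{section:structured}

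The rows of a structured matrix lie in a small set that is determined by a few of them. This is in the spirit of the container approach of Campos, Mattos, Morris and Morrison \cite{CMMM}.

\begin{lemma}\label{lemma:cover}
Let $|I|\le n$, $V^\circ\in\R^{I\times j}$ and $0\le h\le n$. There is a family of at most $4e^h$ balls of radius $2\sqrt k$ which covers $\{y:\mu_{\ell,V}(y)\ge e^{-h}\}$ for every $V$ with $\|V-V^\circ\|\le n^{-4}$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:cover})
Suppose that $\mu_{\ell,V}(y)\ge e^{-h}$. Write
$$\mu_{\ell,V}(y)=\vartheta_\ell(\Z^I)^{-1}\sum_xe^{-\pi Q(x)},\qquad Q(x):=|x|^2/\ell^2+|y-V^Tx|^2,$$
and define $Q^\circ$ in the same way from $V^\circ$. The terms with $Q(x)>n^2$ contribute at most
$$e^{-\pi n^2/2}\,\vartheta_{\sqrt2\ell}(\Z^I)/\vartheta_\ell(\Z^I)\le2^ne^{-\pi n^2/2}.$$
Since $\sqrt{Q^\circ}\le(1+n^{-3})\sqrt Q$, the other terms have $Q^\circ(x)\le Q(x)+3/n$. Thus $\mu:=\mu_{\ell,V^\circ}$ satisfies $\mu(y)\ge e^{-h}/2$.

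As $\mu$ is a mixture of translates of $e^{-\pi|z|^2}$, we have $\mu(y+z)+\mu(y-z)\ge2\mu(y)e^{-\pi|z|^2}$. So the ball of radius $\sqrt k$ about any point of $\{\mu\ge e^{-h}/2\}$ has $\mu$-mass at least $e^{-h}/4$. A maximal $2\sqrt k$-separated subset of this set therefore has at most $4e^h$ points, and we take these as centres.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:structured})
There are at most $n^23^n$ choices of $j,I,J,h$. Fix one, and divide the corresponding structured matrices into cells as follows. First record the rows in $I\cup J$, with entries rounded to $n^{-5}\Z$. There are at most $e^{2k\Lambda N}$ outcomes. Then apply Lemma \ref{lemma:cover} to the rounding of $V_I$, and record for each remaining row a ball that contains it. This gives at most $e^{2k\Lambda N}(4e^h)^n$ cells. Choose a deterministic representative $V^*$ in each non-empty cell.

If $V$ lies in the cell of $V^*$, then $\|V-V^*\|\le4\sqrt{kn}$. If moreover $V$ is almost null and $\|H\|\le R$, then every row of $HV^*$ has norm at most $1+4nR\le R^3$.

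Condition on all entries of $H$ other than $H_{il}=H_{li}$ with $i\notin J$, $l\in J$. The rows of $HV^*$ outside $J$ are then independent. By \eqref{eqn:smallball}, each has norm at most $R^3$ with probability at most
$$e^\pi\rho(V_J^*/R^3)\le e^{\pi-h-4\delta k-40}.$$
There are at least $n-N\ge n/2$ such rows. Using $h\le3k\Lambda$ and \eqref{eqn:sizes}, the total probability is at most
\begin{align*}
n^23^ne^{2k\Lambda N}(4e^h)^ne^{(\pi-h-4\delta k-40)(n-N)}&\le\exp(8n+5k\Lambda N-2\delta kn-20n)\\
&\le e^{-\delta kn}.\qedhere
\end{align*}
\end{proof}

\section{Control of compressible directions: proof of Theorem \ref{theorem:compressible}}\label{section:compressible}

This step corresponds to the treatment of compressible vectors in \cite{RV}. We use a robust form of Odlyzko's argument \cite{Odl}.

Let $\xi$ be $q$-spread, let $y\in\R$, and put $\alpha=\P(|\xi-y|>n^{-2})$. By \eqref{eqn:spread} at the point $1/2$,
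$$1-2\alpha-\pi n^{-2}\le|\E e^{\pi i\xi}|\le e^{-q/4}\le1-q/5.$$
As $q\ge1/n$, this gives $\alpha\ge q/12$.

Now let $F\subset\R^{n-N}$ be a fixed subspace of dimension at most $N$, and let $x$ have independent $q$-spread coordinates. By Fact \ref{fact:minor}, there are at most $N$ coordinates such that, on $F$, each other coordinate is a fixed combination of these with coefficients in $[-1,1]$. If $x$ is within $n^{-3}$ of $F$, it satisfies the same relations up to an error $(N+1)n^{-3}\le n^{-2}$. Conditioning on the distinguished coordinates,
\begin{equation}\label{eqn:distance}
\P\big(\operatorname{dist}(x,F)\le n^{-3}\big)\le(1-q/12)^{n-2N}\le e^{-qn/24}.
\end{equation}

Let $d=\lfloor\delta k\rfloor+1\le N$, and suppose that $H_{E^c,E}$ has $d$ singular values at most $n^{-4}$. Apply Fact \ref{fact:minor} to the span of the corresponding right singular vectors. We find $d$ columns, each within $n^{-4}\sqrt N\le n^{-3}$ of the span of the other $N-d$ columns. The entries of $H_{E^c,E}$ are independent. So for a fixed $E$ and a fixed choice of columns, \eqref{eqn:distance} bounds the probability by $e^{-qnd/24}$. There are at most $n^{2N}$ choices, and by \eqref{eqn:sizes},
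$$n^{2N}e^{-qnd/24}\le e^{-q\delta kn/48}.$$
This proves Theorem \ref{theorem:compressible}, and with it Theorem \ref{theorem:over}.

\section{Spurious minima: proof of Theorem \ref{theorem:lower}}\label{section:lower}

The assumption on $p$ gives $2p+\binom p2\le n$. Define $Y_0\in\CM_p$ and $x\in\R^n$ row by row. For each $i\le p$, two rows of $Y_0$ equal $e_i$, and the corresponding entries of $x$ are $1$ and $-1$. For each $i<l\le p$, one row equals $(e_i+e_l)/\sqrt2$. Any remaining rows equal $(e_1+e_2)/\sqrt2$. All other entries of $x$ are zero. Then $Y_0^Tx=0$.

Let $\Pi$ be the projection onto the orthogonal complement of $x$ and the columns of $Y_0$. Every $Y\in\CM_p$ can be written as
$$Y=Y_0B+xc^T+\Pi Y,\qquad B\in\R^{p\times p},\quad c=Y^Tx/(2p).$$
Put $\zeta=\|\Pi Y\|_F$ and $\varrho=1/(14p)$. We claim that
\begin{equation}\label{eqn:rigid}
|c|\le\varrho\quad\Longrightarrow\quad|c|^2\le5p\zeta^2.
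\end{equation}
We may assume that $\zeta\le|c|$. Let $b_1,\dots,b_p$ be the rows of $B$. Since the rows of $Y$ are unit vectors, the numbers $|b_i\pm c|^2$ and $|b_i+b_l|^2/2$, $i\neq l$, are within $3\zeta$ of one. Hence
$$|b_i\cdot c|\le\tfrac32\zeta,\qquad\big||b_i|^2+|c|^2-1\big|\le3\zeta,\qquad\big|b_i\cdot b_l-|c|^2\big|\le6\zeta.$$
So the entries of $BB^T-\Id$ are at most $7\varrho=1/(2p)$ in absolute value. Therefore $|c|^2\le2|Bc|^2\le\frac92p\zeta^2$, which proves \eqref{eqn:rigid}.

Let $\lambda=4000p^3n^2$ and
$$M:=\lambda\Big(\Pi-\frac{xx^T}{40p^3}\Big),\qquad\text{so that}\qquad\langle M,YY^T\rangle=\lambda\Big(\zeta^2-\frac{|c|^2}{10p}\Big).$$
Then $\|M\|\le\lambda=O(n^{7/2})$. On the compact set $\Omega=\{Y\in\CM_p:|c|\le\varrho\}$, \eqref{eqn:rigid} gives $\langle M,YY^T\rangle\ge\lambda|c|^2/(10p)$. Thus $\langle M,YY^T\rangle$ is non-negative on $\Omega$, vanishes at $Y_0$, and exceeds $2n^2$ when $|c|=\varrho$.

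We always have $|\langle W,YY^T\rangle|\le n^2$. So the minimum of $\langle M+W,YY^T\rangle$ over $\Omega$ is at least $-n^2$, and is attained at a point with $|c|<\varrho$. That point is a local minimum on $\CM_p$.

Finally, let $Y_1$ have columns $Y_0(1,\dots,1)^T/\sqrt2$, $x/\sqrt2$, and zero otherwise. Its rows are unit vectors, and it has $\zeta=0$ and $|c|^2=1/2$. Its cost is at most $n^2-\lambda/(20p)<-n^2$. Hence the local minimum is not global. \qed

\appendix

\section{Proof of Lemma \ref{lemma:monotone}}\label{appendix:monotone}

Theorem \ref{theorem:RS1} holds whether or not $\Gamma$ has full rank, as the components of $w,z$ orthogonal to $\Gamma$ contribute the same factor to both sides. With $\phi(w)=\log\vartheta_1(\Gamma+w)$, it reads
$$\phi(w+z)+\phi(w-z)-2\phi(w)\ge\phi(z)+\phi(-z)-2\phi(0).$$
Letting $z\to0$ gives $\nabla^2\phi(w)\succeq\nabla^2\phi(0)$. Now $\nabla^2\phi(w)+2\pi\,\Id$ is $4\pi^2$ times the covariance matrix of the discrete Gaussian on $\Gamma+w$, and the discrete Gaussian on $\Gamma$ is centred. Thus every non-negative quadratic form $Q'$ satisfies
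\begin{equation}\label{eqn:moments}
\E_{\Gamma+w}Q'\ge\E_\Gamma Q'.
\end{equation}

Take $\Gamma=\{(x/\sigma,V^Tx):x\in\Z^I\}\subset\R^I\times\R^j$ and $w=(0,-y)$. Put
$$Q'(z,z')=|z'|^2-|L^Tz'|^2,\qquad Q_\tau(z,z')=|z|^2+|z'|^2-\tau Q'(z,z')\qquad(0\le\tau\le1).$$
Each $Q_\tau$ is positive definite. The ratio
$$\sum_{\Gamma+w}e^{-\pi Q_\tau}\Big/\sum_\Gamma e^{-\pi Q_\tau}$$
equals $f_{\sigma,V}(y)$ at $\tau=0$ and $f_{\sigma,VL}(L^Ty)$ at $\tau=1$. Its logarithmic derivative is $\pi(\E_{\Gamma+w}Q'-\E_\Gamma Q')$, with the discrete Gaussians taken in the Euclidean structure $Q_\tau$. This is non-negative by \eqref{eqn:moments}. \qed

\end{document}
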